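# Short Quantum Messages and the Eigenvalues of a Partial Trace

Claude

*Autonomous unpublished manuscript*

**Abstract.** Daftuar and Hayden used the Schubert calculus to relate the spectrum of a Hermitian matrix on $\mathbb C^m\otimes\mathbb C^d$ to that of its partial trace over the second factor. The answer is known explicitly when $d\ge m$. We classify the irredundant inequalities for all $m$ and $d$. Each is assembled from blocks, which are recognized by a variant of the Euclidean algorithm. Four explicit families of blocks suffice when $m<2d^3-4d$, and two moves on Young diagrams give the whole list exactly when $m\le d^2+d-2$. For all $m>d\ge2$, the list has $d^{\Theta(m/d)}$ members.

## 1 Introduction

This paper determines which inequalities are really needed to compare the eigenvalues of a matrix with those of its partial trace. In quantum information theory, these inequalities decide whether one bipartite pure state can be turned into another by sending a $d$-dimensional message and keeping an $m$-dimensional system.

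Daftuar and Hayden [7] gave a complete but redundant list, indexed by nonzero coefficients in the cohomology of Grassmannians. They showed that a majorization condition suffices when $d\ge m^2/2$, and conjectured that $d\ge m$ is enough. Li, Poon and Wang [14] proved the conjecture and left the case $d<m$ open. We treat that case, with three results.

1. For all $m$ and $d$, we classify the irredundant inequalities by an arithmetic rule that requires no cohomology (Theorem 5.1). For $m<2d^3-4d$, its only ingredients are the four families in Theorem 4.4.
2. For $m\le d^2+d-2$, the list is generated by two simple moves, and we count it exactly. This bound on $m$ is sharp (Theorem 5.2).
3. For all $m>d$, the number of irredundant inequalities lies between $d^{m/(4d)}$ and $d^{74m/d}$ (Theorem 5.3). The list in [7] has at least $2^m-2$ members.

From the mathematical side, an irredundant inequality corresponds to a smaller instance of the same problem whose solution is unique. In each irreducible piece of such a solution, one eigenvalue fills more than half of the spectrum. Removing it produces another instance, in which the matrix and its partial trace have exchanged roles and the dimension is smaller by a factor of more than $d/2$.

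**Guide to the paper:** Section 2 states the problem and reviews what is known. Section 3 breaks uniquely solvable instances into blocks. Section 4 contains the central calculation, which finds the blocks. Section 5 assembles the inequalities, works out examples and estimates the length of the list.

## 2 The Partial Trace Problem

### 2.1 The problem and its history

Let $A=\mathbb C^m$ and $B=\mathbb C^d$, with $m,d\ge2$. Call non-increasing vectors $\lambda\in\mathbb R^{md}$ and $\tilde\lambda\in\mathbb R^m$ *compatible* if some Hermitian $\rho$ on $A\otimes B$ has spectrum $\lambda$ while $\operatorname{Tr}_B\rho$ has spectrum $\tilde\lambda$. The ordering and the trace condition $\sum\tilde\lambda_i=\sum\lambda_j$ are assumed throughout, and are not counted among our inequalities.

For a partition $\alpha$, we write $\alpha_1$ for its largest part, $\ell(\alpha)$ for its length and $\alpha^*$ for its conjugate. Let $1\le k<m$, and let $\alpha$ and $\beta$ fit in rectangles of sizes $k\times(m-k)$ and $dk\times d(m-k)$. Pad them with zeros to lengths $k$ and $dk$, and let $\alpha^\uparrow,\beta^\uparrow$ list the parts in non-decreasing order. The associated inequality is

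$$\mathcal I(k,\alpha,\beta):\qquad \sum_{i=1}^{k}\tilde\lambda_{\,i+\alpha^\uparrow_i}\ \le\ \sum_{j=1}^{dk}\lambda_{\,j+\beta^\uparrow_j}.$$

The empty partitions give the $m-1$ *basic* inequalities, which express majorization. Applying $\mathcal I(k,\alpha,\beta)$ to $-\rho$ and using the trace condition gives its *dual*, $\mathcal I(m-k,\alpha^*,\beta^*)$.

Let $c(\alpha,\beta)$ be the multiplicity of the Schur module $S_\alpha(\mathbb C^k)$ in $S_\beta(\mathbb C^k\otimes B)$. In terms of Littlewood–Richardson coefficients,

$$c(\alpha,\beta)=\sum_{\gamma^1,\dots,\gamma^d}c^{\alpha}_{\gamma^1\cdots\gamma^d}\,c^{\beta}_{\gamma^1\cdots\gamma^d}.\tag{1}$$

It follows that $c(\alpha^*,\beta^*)=c(\alpha,\beta)$. It also follows that $c(\alpha,\beta)\ne0$ forces

$$|\alpha|=|\beta|,\qquad \beta_1\le d\alpha_1,\qquad \ell(\beta)\le d\,\ell(\alpha).\tag{2}$$

Daftuar and Hayden identified $c(\alpha,\beta)$ with the coefficient of the Schubert class $\sigma_\alpha$ in the pullback of $\sigma_\beta$ under $V\mapsto V\otimes B$. Using work of Berenstein and Sjamaar [4], they showed that the inequalities with $c(\alpha,\beta)\neq0$ characterize compatibility. Klyachko [13] obtained a related description involving both partial traces. Ressayre [17] later removed the redundancy from such lists.

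**Theorem 2.1 (Ressayre).** *The vectors $\lambda$ and $\tilde\lambda$ are compatible if and only if $\mathcal I(k,\alpha,\beta)$ holds whenever $c(\alpha,\beta)=1$. These inequalities are pairwise distinct, and none can be omitted.*

This is the main theorem of [17] for $SL(A)\subset SL(A\otimes B)$. The nonzero weights of $\mathfrak{sl}(A\otimes B)/\mathfrak{sl}(A)$ are the roots of $SL(A)$, so the relevant one-parameter subgroups are those defining Grassmannians. Each acts with a single weight on the tangent spaces of both Grassmannians, so Ressayre's additional condition of Levi-movability is automatic.

We call the inequalities of Theorem 2.1 *essential*. The difficulty is to say when the sum (1) equals one. General results on quivers provide Horn-type recursions [2] and efficient membership tests [5, 19], but they do not exhibit these pairs. Explicit answers are known for $d\ge m$ [14] and in a few small formats, such as $(m,d)=(3,2)$ [7, 14].

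### 2.2 Physical interpretation

Suppose that Alice holds $A\otimes B$ and shares with Bob a pure state with squared Schmidt coefficients $\lambda$. By applying a unitary and sending $B$, she can reach exactly those $\tilde\lambda$ that are compatible with $\lambda$ [7, Section 3.1]. The condition $d\ge m$ means that she sends at least as many qubits as she keeps. Our two moves cover messages about half as long as the register she keeps, and our four families cover messages about a third as long.

Compatibility also decides whether a state of rank at most $d$ on $\mathbb C^m\otimes\mathbb C^{md}$ can have marginal spectra $\tilde\lambda$ and $\lambda$. The non-redundant inequalities for such rank constraints were requested in [15].

## 3 Rigid Pairs

This section reduces the condition $c(\alpha,\beta)=1$ to a question about irreducible matrices. The mechanism comes from the theory of quivers, namely the stable decompositions of Derksen and Weyman [9] and the local quivers of Adriaenssens and Le Bruyn [1]. We derive the form that we need.

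### 3.1 Pairs and blocks

A *pair of size $a$* is $M=(\alpha,\beta)$, where $\alpha$ and $\beta$ are multisets of $a$ and $da$ real numbers with equal sums. A *realization* of $M$ is a Hermitian $\rho$ on $\mathbb C^a\otimes B$ with spectrum $\beta$ whose partial trace has spectrum $\alpha$.

A realization is *irreducible* if $[H\otimes I_B,\rho]=0$ only for scalar $H$. A pair is *rigid* if it has exactly one realization up to conjugation by unitaries $U\otimes I_B$. Direct sums of realizations correspond to unions of pairs.

For pairs $M=(\alpha,\beta)$ and $M'=(\alpha',\beta')$, define, counting with multiplicity,

$$\chi(M,M')=\#\{(x,x')\in\alpha\times\alpha':x\ge x'\}-\#\{(y,y')\in\beta\times\beta':y>y'\}.\tag{3}$$

Let the distinct entries $x_i$ of $\alpha$ and $y_j$ of $\beta$ have multiplicities $a_i$ and $b_j$. Then

$$2\chi(M,M)=\sum_i a_i^2+\sum_j b_j^2-(d^2-1)a^2.\tag{4}$$

**Definition 3.1.** A *block* is a pair $M$ with integer entries that satisfies $\chi(M,M)=1$ and has an irreducible realization. A union of blocks, with repetitions allowed, is *admissible* if its distinct blocks can be ordered as $M_1,\dots,M_s$ so that $\chi(M_i,M_j)=0$ for all $i<j$.

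### 3.2 Some invariant theory

Fix an integer pair of size $a$, and let $G=GL_a(\mathbb C)$. Let $\mathcal X$ be the space of all $(\sigma,\rho)$, where $\sigma$ is Hermitian on $\mathbb C^a$ with spectrum $\alpha$ and $\rho$ is Hermitian on $\mathbb C^a\otimes B$ with spectrum $\beta$.

Ordering the eigenspaces of $\sigma$ by increasing eigenvalue, and those of $\rho$ by decreasing eigenvalue, identifies $\mathcal X$ with a product of two partial flag varieties. The pair defines an ample $G$-linearized line bundle $L$ on $\mathcal X$, with moment map $\operatorname{Tr}_B\rho-\sigma$. We use the following standard facts [16, 18].

**(a) Kempf–Ness theorem.** The quotient $\mathcal X/\!/G=\operatorname{Proj}\bigoplus_n H^0(\mathcal X,L^n)^G$ is empty or irreducible. Its points are the realizations up to conjugation.

**(b) Slice theorem.** At a zero $\xi$ of the moment map, the stabilizer $G_\xi$ is the complexification of the unitary stabilizer. Near the image of $\xi$, the quotient is analytically isomorphic to a neighbourhood of the origin in $\mathcal N/\!/G_\xi$, where $\mathcal N=T_\xi\mathcal X/T_\xi(G\xi)$.

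**(c) Hilbert–Mumford criterion.** For $\xi\in\mathcal X$ and $U\subset\mathbb C^a$, let $a_i(U)$ and $b_j(U)$ be the dimensions of the graded pieces that the two flags induce on $U$ and $U\otimes B$. The point $\xi$ is semistable if and only if

$$\deg_\xi U:=\sum_j b_j(U)\,y_j-\sum_i a_i(U)\,x_i\le0$$

for all proper nonzero $U$. Semistable points form a Zariski open set, which is nonempty exactly when the pair is realizable. If all these inequalities are strict, the orbit of $\xi$ contains an irreducible realization.

**Lemma 3.2.** *Let $\alpha,\beta$ be partitions of the same integer, padded to lengths $k$ and $dk$. Then $c(\alpha,\beta)=1$ if and only if $(\alpha,\beta)$ is rigid.*

**Proof** Consider the quiver made of the paths $1\to\dots\to k$ and $(dk)'\to\dots\to1'$, joined by $d$ arrows from $k$ to $(dk)'$. Give the vertex $i$ dimension $i$ and weight $\alpha_i-\alpha_{i+1}$, and give $j'$ dimension $j$ and weight $\beta_{j+1}-\beta_j$. Here the parts are in non-increasing order, and $\alpha_{k+1}=\beta_{dk+1}=0$. By Cauchy's formula, the semi-invariants of this weight form a space of dimension (1); see [5, 10].

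Derksen and Weyman proved two facts for every acyclic quiver. If a positive multiple of a weight carries a nonzero semi-invariant, then so does the weight itself [8]. If a weight space has dimension one, then so do the weight spaces of all its positive multiples [9, Generalized Fulton Conjecture, proved there following Belkale].

By the Borel–Weil theorem, $\dim H^0(\mathcal X,L^n)^G=c(n\alpha,n\beta)$. If $c(\alpha,\beta)=1$, all these dimensions are one, so the quotient is a point. Conversely, if the quotient is a point, they are all at most one, and one of them with $n\geq1$ is nonzero. Hence $c(\alpha,\beta)=1$. ∎

### 3.3 Decomposition into blocks

**Theorem 3.3.** *An integer pair is rigid if and only if it is an admissible union of blocks. The blocks and their multiplicities are then unique.*

**Proof** Let $\rho$ be a realization, and let $\xi=(\operatorname{Tr}_B\rho,\rho)$. The operators $\langle i_B|\rho|j_B\rangle$ generate a $*$-algebra on $\mathbb C^a$. Decomposing its action gives

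$$\mathbb C^a=\bigoplus_i A_i\otimes\mathbb C^{e_i},\qquad \rho=\bigoplus_i\rho_i\otimes I_{e_i},$$

where the $\rho_i$ are irreducible and pairwise inequivalent. Let $M_i=(\alpha^i,\beta^i)$ be the pair realized by $\rho_i$. The stabilizer is $G_\xi=\prod_i GL_{e_i}$.

The tangent space $T_\xi\mathcal X$ consists of maps between eigenspaces that raise the eigenvalue of $\sigma$, together with maps that lower the eigenvalue of $\rho$. It therefore equals $\bigoplus_{i,j}T_{ij}\otimes\operatorname{Hom}(\mathbb C^{e_i},\mathbb C^{e_j})$, where

$$\dim T_{ij}=\#\{(x,x')\in\alpha^i\times\alpha^j:x<x'\}+\#\{(y,y')\in\beta^i\times\beta^j:y>y'\}.$$

The infinitesimal action of $G$ respects this decomposition. It maps $\operatorname{Hom}(A_i,A_j)$ to $T_{ij}$ with a kernel of dimension $\delta_{ij}$. Consequently,

$$\mathcal N=\bigoplus_{i,j}\operatorname{Hom}(\mathbb C^{e_i},\mathbb C^{e_j})^{\oplus n_{ij}},\qquad n_{ij}=\delta_{ij}-\chi(M_i,M_j).$$

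Draw $n_{ij}$ arrows from $i$ to $j$. If there is an oriented cycle, possibly a loop, the trace around it is a nonconstant invariant. If there is none, a one-parameter subgroup of $G_\xi$ contracts $\mathcal N$ to the origin. By (a) and (b), the pair is thus rigid exactly when there is no oriented cycle.

The absence of cycles means that $\chi(M_i,M_i)=1$ for every $i$ and that, after reordering, $\chi(M_i,M_j)=0$ for $i<j$. In that case the $M_i$ are distinct blocks, and their union is admissible. Conversely, an admissible union is realized by a direct sum of irreducible realizations of its blocks, and this sum has no cycle. Finally, the blocks of a rigid pair can be read from its unique realization. ∎

## 4 Computing the Blocks

The reduction in this section is modelled on Katz's algorithm for rigid local systems [12] and its additive version due to Crawley-Boevey [6]. Since we need Hermitian solutions, we follow a possibly indefinite Hermitian form through the reduction. Invariant forms of this kind are familiar for rigid local systems [3, 11].

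### 4.1 A majority eigenvalue

**Lemma 4.1.** *Let $M=(\alpha,\beta)$ have size $a$, with $\chi(M,M)=1$. Let $t$ be a most frequent entry of $\beta$, and let $r$ be the number of entries different from $t$. Then $r<2a/d$. Moreover, $r=0$ if and only if $a=1$.*

**Proof** We have $\sum a_i^2\le a^2$ and $\sum b_j^2\le(da-r)da$. Equation (4) then gives $2\le 2a^2-dar$, so $r<2a/d$. In particular, $a=1$ implies $r=0$. If $r=0$, equation (4) reads $2=a^2+\sum a_i^2$, so $a=1$. ∎

Since $d\ge2$, we have $r<a$ and $r<da/2$. We call $t$ the *majority entry*.

### 4.2 The algorithm

A *labelled pair* is a pair whose entries each carry a label $+$ or $-$, with each label occurring $d$ times as often in $\beta$ as in $\alpha$.

A realization of a labelled pair consists of a space $X$ with a nondegenerate Hermitian form and a self-adjoint operator $\rho$ on $X\otimes B$. Both $\rho$ and $\operatorname{Tr}_B\rho$ must be diagonalizable, with spectra $\beta$ and $\alpha$. The signature of each eigenspace must be given by the labels on the corresponding entries. When all labels are $+$, this is the earlier notion.

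For a labelled multiset $\gamma$, define $\gamma\ominus t$ as follows: subtract $t$ from every entry, delete the zeros, and reverse the label of every entry that is now negative.

**Algorithm.** Start with a pair satisfying $\chi(M,M)=1$, and label every entry $+$. Repeat these steps.

1. If the size is $1$, *accept*.
2. Let $t$ be the majority entry of $\beta$. If $dt$ is an entry of $\alpha$, report a *tie* and stop.
3. Put $\alpha'=\beta\ominus t$. Form $\beta'$ by appending labelled zeros to $\alpha\ominus dt$ so that $(\alpha',\beta')$ is a labelled pair. If this is impossible, *reject*.
4. Replace $(\alpha,\beta)$ by $M'=(\alpha',\beta')$.

**Lemma 4.2.** *Each round preserves the condition $\chi=1$ and lowers the size from $a$ to $r<2a/d$. Accepted pairs are realizable, and rejected pairs are not.*

**Proof** The new size is the number $r$ of Lemma 4.1. Let $a'_j$ be the multiplicities in $\alpha'$. Since $t$ has multiplicity $da-r$, equation (4) becomes

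$$2\chi(M,M)=\sum_i a_i^2+\sum_j (a'_j)^2+a^2+r^2-2dar.$$

The multiplicities in $\beta'$ are the $a_i$ and $dr-a$, so $2\chi(M',M')$ equals the same expression.

A labelled pair of size one with $\chi=1$ is realized by a scalar. It remains to show that, in a round without a tie, $M$ is realizable exactly when $M'$ exists and is realizable. Subtracting a scalar from $\rho$, we may assume that $t=0$.

Say that labelled multisets $\gamma$ and $\delta$ are *linked* if there are nondegenerate Hermitian spaces $X,Y$ and maps $T_1,\dots,T_d:X\to Y$ such that $\sum T_i^\dagger T_i$ and $\sum T_iT_i^\dagger$ are diagonalizable, with labelled spectra $\gamma$ and $\delta$. This relation is symmetric. We claim:

> If $\delta$ has no zero entry, then $\gamma$ and $\delta$ are linked if and only if there is a realizable labelled pair $(\gamma,\eta)$ with $\eta\ominus0=\delta$.

To prove the claim, combine the $T_i$ into a single map $T:X\otimes B\to Y$. Then $\operatorname{Tr}_B(T^\dagger T)=\sum T_i^\dagger T_i$ and $TT^\dagger=\sum T_iT_i^\dagger$.

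Suppose first that $\rho$ realizes $(\gamma,\eta)$. Let $Y$ be the image of $\rho$, with the form on its $y$-eigenspace multiplied by $1/y$. Take $T=\rho:X\otimes B\to Y$. Then $T^\dagger$ is the inclusion, so $T^\dagger T=\rho$ and $TT^\dagger=\rho|_Y$. The latter has labelled spectrum $\eta\ominus0$, so we have a link.

Conversely, suppose that we are given a link. Since $TT^\dagger$ is invertible, $X\otimes B$ is the orthogonal direct sum of $\operatorname{im}T^\dagger$ and $\ker T$. The map $T^\dagger$ carries the $y$-eigenspace of $TT^\dagger$ onto that of $\rho=T^\dagger T$, multiplying the form by $y$. Hence $\rho$ is a realization of the required kind, and the claim follows.

Note that $\eta$ is determined by $\gamma$ and $\delta$, since the labels on its zeros are forced. Neither $\alpha'$ nor, in the absence of a tie, $\alpha$ has a zero entry. Applying the claim to $(\gamma,\delta)=(\alpha,\alpha')$ shows that $M$ is realizable exactly when $\alpha$ and $\alpha'$ are linked. Applying it to $(\alpha',\alpha)$ shows that they are linked exactly when $M'$ exists and is realizable. ∎

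To deal with ties, we vary the entries while keeping their multiplicities fixed. The distinct entries then range over an open subset of the vector space

$$\mathcal W=\Big\{(x;y):\sum_i a_ix_i=\sum_j b_jy_j\Big\}.$$

Before a tie occurs, the multiplicities in each round depend only on the initial multiplicities, and the entries are integer linear forms on $\mathcal W$.

*Ties are confined to finitely many hyperplanes of $\mathcal W$.* To see this, work modulo the shift $(d,\dots,d;1,\dots,1)$, which has no effect on the algorithm. Each round defines a linear map onto the corresponding space for the next round. Indeed, we can shift any target point so that the appended entry, if present, is zero, and then read the round backwards with $t=0$.

In a round of size at least two, $\beta$ has at least two distinct entries. Hence no form $x_i-dt$ vanishes identically on that round's space. By surjectivity, its pullback to $\mathcal W$ is also nonzero.

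**Theorem 4.3.** *An integer pair $M$ with $\chi(M,M)=1$ is a block if and only if some neighbourhood of $M$ in $\mathcal W$ contains no rejected pair.*

**Proof** Suppose that $\rho$ is an irreducible realization. The derivative of $U\mapsto\operatorname{Tr}_B(U\rho U^\dagger)$ at the identity has image the orthogonal complement of the Hermitian $H$ with $[H\otimes I_B,\rho]=0$. This image consists of all traceless Hermitian matrices. By the implicit function theorem, with the eigenvalues of $\rho$ as parameters, all nearby pairs are realizable. By Lemma 4.2, none of them is rejected.

Conversely, suppose that no nearby pair is rejected. The accepted pairs are then dense near $M$. Realizability is a closed condition, by compactness of the unitary group, so all nearby pairs are realizable.

Choose finitely many nearby rational pairs whose convex hull contains $M$ in its interior. After clearing denominators, they define ample line bundles on the same irreducible variety $\mathcal X$. By (c), some point $\xi$ is semistable for all of them.

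For each proper nonzero subspace $U$, the quantity $\deg_\xi U$ is a linear form on $\mathcal W$, and it is nonpositive near $M$. If it vanishes at $M$, it vanishes identically. In that case

$$(a_i(U);b_j(U))=\frac{\dim U}{a}\,(a_i;b_j),$$

so the multiplicities have a common divisor $g>1$. By (3), $g^2$ would divide $\chi(M,M)=1$, which is impossible. All the inequalities in (c) are therefore strict at $M$, and $M$ has an irreducible realization. ∎

Acceptance and rejection are open conditions. Thus a single run settles the question unless it ends in a tie. After a tie, it suffices to run the algorithm once in each of the finitely many regions around $M$ cut out by the hyperplanes above.

### 4.3 Small blocks

We write $x^{[n]}$ for $n$ copies of $x$.

**Theorem 4.4.** *Let $y,u,v,h$ be integers. The following pairs are blocks, and every block of size less than $d^3-2d$ is among them.*

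| Block | Size | $\alpha$ | $\beta$ | Conditions |
|---|---|---|---|---|
| $P(y)$ | $1$ | $dy$ | $y^{[d]}$ | none |
| $Q(y,u)$ | $d$ | $(dy+u)^{[d]}$ | $y+du,\ y^{[d^2-1]}$ | $u\ne0$ |
| $R(y,u)$ | $d^2-1$ | $(dy+du)^{[d^2-1]}$ | $(y+(d^2-1)u)^{[d]},\ y^{[d^3-2d]}$ | $u\ne0$ |
| $S(y,u,v)$ | $d^2$ | $dy+u,\ (dy+v)^{[d^2-1]}$ | $(y+h)^{[d]},\ y^{[d^3-d]}$ | $uv>0$, $u\ne v$, $dh=u+(d^2-1)v$ |

*Every block of size greater than one has size at least $d$.*

**Proof** Given a block, choose a nearby accepted pair with the same multiplicities. Let the successive sizes in its run be $r_n>\dots>r_0=1$, and put $r_{-1}=0$. Thus $r_{i-1}$ counts the non-majority entries of $\beta$ at size $r_i$.

In passing from size $r_{i+1}$ to size $r_i$, the algorithm appends $dr_i-r_{i+1}$ zeros. These cannot be the majority entry, since that would give $r_{i-1}=r_{i+1}$. Hence

$$0\le dr_i-r_{i+1}\le r_{i-1}.\tag{5}$$

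If $n=0$, we have the multiplicities of $P$. If $n\ge1$, then (5) gives $r_1=d$. No zeros are appended in the last round, so the pair of size $r_1$ has the multiplicities of $Q$.

If $n\ge2$, the preceding round appends one zero or none. These two cases give the multiplicities of $R$ and $S$, respectively. If $n\ge3$, then (5) gives $r_n\ge r_3\ge d(d^2-1)-d=d^3-2d$.

Equation (4) gives $\chi=1$ for all four patterns. The trace condition and integrality give the parametrizations in the table, where for $R$ we use $\gcd(d,d^2-1)=1$. It remains to run the algorithm.

- The pair $P(y)$ is accepted at once.
- The pair $Q(y,u)$ passes to $P(u)$ with all labels equal, and is accepted.
- The pair $R(y,u)$ passes to $Q(du,-u)$ with all labels equal, and is accepted.
- For the pattern of $S$, distinctness of the entries requires $u\ne v$ and $h\ne0$. If $uv\ne0$, the first round gives $\alpha'=\{h^{[d]}\}$ and $\beta'=\{u,v^{[d^2-1]}\}$, with no room for zeros. It rejects when $uv<0$. When $uv>0$, it produces $Q(v,h-dv)$ with all labels equal, which is accepted. Pairs with $uv=0$ are limits of rejected pairs.

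Theorem 4.3 completes the proof. ∎

## 5 Determining the Essential Inequalities

### 5.1 The full list

**Theorem 5.1.** *Let $m,d\ge2$. The essential inequalities are in bijection with the admissible unions of blocks $(\alpha,\beta)$ whose size $k$ satisfies $1\le k<m$, whose entries are nonnegative, and for which $\alpha_1\le m-k$. The inequality attached to such a union is $\mathcal I(k,\alpha,\beta)$, and the blocks are those described by Theorem 4.3.*

*The inequalities with $k>m/2$ are the duals of those with $k<m/2$. If $m<2d^3-4d$, the unions with $k\le m/2$ involve only the blocks $P,Q,R,S$.*

**Proof** Combine Theorem 2.1, Lemma 3.2 and Theorem 3.3. By (2), the partition $\beta$ automatically fits in its rectangle. Duality follows from $c(\alpha^*,\beta^*)=c(\alpha,\beta)$, and the last statement follows from Theorem 4.4. ∎

### 5.2 Rows and columns

In a somewhat smaller range, even the admissibility condition can be eliminated. Call a pair of partitions *elementary* if it is obtained from $(\varnothing,\varnothing)$ by a sequence of the following moves.

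- **Column move.** Choose $l\ge\max(1,\ell(\alpha))$. Add $d$ columns of length $l$ to $\alpha$, and one column of length $dl$ to $\beta$.
- **Row move.** Choose $w\ge\max(1,\alpha_1)$. Add $d$ rows of length $w$ to $\alpha$, and one row of length $dw$ to $\beta$.

**Theorem 5.2.** *For all $m,d\ge2$ and $1\le k<m$, every elementary pair with $\alpha$ inside the $k\times(m-k)$ rectangle gives an essential inequality. The total number of these inequalities is*

$$m-1+\sum_{1\le s\le (m-1)/d}2^s\binom{m-s(d-1)}{s+1}.\tag{6}$$

*They characterize compatibility if and only if $m\le d^2+d-2$.*

**Proof** *Essentiality.* A column move tensors both $S_\alpha(\mathbb C^l)$ and $S_\beta(\mathbb C^l\otimes B)$ with the $d$th power of the determinant of $\mathbb C^l$. It therefore preserves $c(\alpha,\beta)$. A row move is the conjugate of a column move. Hence every elementary pair has $c=1$.

*Counting.* After a row move we have $\beta_1=d\alpha_1$. After a column move we have $\ell(\beta)=d\,\ell(\alpha)$ and, by (2), $\beta_1<d\alpha_1$. An elementary pair thus determines its last move, and hence its whole sequence of moves.

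The $i$th move has one of two types. It increases $\alpha_1+\ell(\alpha)$ by $d+j_i$, where $j_i\ge0$ is arbitrary except that $j_1\ge1$. After $s\ge1$ moves, choosing $k$ amounts to choosing the two nonnegative integers $k-\ell(\alpha)$ and $m-k-\alpha_1$. So we are counting $(s+2)$-tuples of nonnegative integers with sum $m-sd-1$. This gives the $s$th term of (6), and the empty pair contributes $m-1$.

*Completeness.* Suppose that $m\le d^2+d-2$. The elementary pairs are closed under conjugation, so we may assume that $k\le m/2<d^2-1$. By Theorem 4.4, only the blocks $P$ and $Q$ occur.

We show by induction on $k+|\alpha|$ that an admissible union of these blocks is elementary whenever its entries are nonnegative and $k+\alpha_1\le d^2+d-2$. The empty union is elementary.

If $Q(y,u)$ occurs with $u<0$, then $y\ge d|u|$. This gives $\alpha_1\ge dy+u\ge d^2-1$ and $k\ge d$, contrary to our bound. So $u>0$ in every block $Q(y,u)$. There are three cases.

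1. *The block $P(0)$ occurs.* Delete it. This lowers $k$ without changing the partitions.

2. *Every block has $y\ge1$.* Replace each $y$ by $y-1$. This preserves admissibility and undoes a column move with $l=k$.

3. *Neither of the above holds.* Choose a block $Q=Q(0,u)$ with $u$ maximal. We claim that $\alpha_1=u$. Otherwise, some block $N$, of size $n$, has an entry $x>u$ in its first multiset. Its parameter satisfies $y\ge1$, and every entry of its second multiset is at least $y$. Therefore
$$\chi(N,Q)\le nd-nd(d^2-1)<0,$$
so admissibility requires $\chi(Q,N)=0$. The first count in (3) vanishes because $u<x$. The second must vanish too, which gives $du\le y$. Then $\alpha_1\ge dy\ge d^2$ and $k\ge d+1$, a contradiction. Thus $\alpha_1=u$, and deleting one copy of $Q$ undoes a row move with $w=u$.

In each case the induction hypothesis applies.

*Sharpness.* Suppose that $m\ge d^2+d-1$. The block $Q(d,-1)$ then satisfies the conditions of Theorem 5.1 with $k=d$, so

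$$\sum_{i=d^2}^{d^2+d-1}\tilde\lambda_i\ \le\ \lambda_1+\sum_{j=d+2}^{d^2+d}\lambda_j\tag{7}$$

is essential. Here $\ell(\beta)=d^2-1\ne d\,\ell(\alpha)$ and $\beta_1=d\ne d\alpha_1$. The pair is therefore not elementary, and (7) does not follow from the elementary inequalities. ∎

### 5.3 Examples

If $m\le d$, no move fits in the rectangle, and we recover the theorem of Li, Poon and Wang.

If $d<m\le2d$, at most one move fits. The complete irredundant list consists of the basic inequalities, the inequalities

$$\sum_{i=1}^{p}\tilde\lambda_i+\sum_{i=p+d+1}^{k+d}\tilde\lambda_i\ \le\ \sum_{j=1}^{dp}\lambda_j+\sum_{j=dp+2}^{dk+1}\lambda_j,\qquad 0\le p<k\le m-d,$$

and the duals of the latter. For $m=d+1$, the only additions to the basic list are thus

$$\tilde\lambda_{m}\le\lambda_2+\dots+\lambda_{d+1},\qquad \tilde\lambda_1\ge\lambda_{md-d}+\dots+\lambda_{md-1}.$$

When $d=2$, these agree with the calculation in [7].

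The first case beyond Theorem 5.2 is $(m,d)=(5,2)$.

- For $k=1$, the blocks are $P(0)$, $P(1)$ and $P(2)$.
- For $k=2$, there are three unions $P(y)\cup P(y')$ with $y,y'\in\{0,1\}$. There are also five single blocks, $Q(0,1)$, $Q(0,2)$, $Q(0,3)$, $Q(1,1)$ and $Q(2,-1)$.

Including duals, we obtain $22$ inequalities, whereas (6) gives $20$. The remaining two are $\tilde\lambda_4+\tilde\lambda_5\le\lambda_1+\lambda_4+\lambda_5+\lambda_6$, which is (7), and its dual.

### 5.4 The length of the list

Blocks have few distinct entries, and this controls the number $F(m,d)$ of essential inequalities in all dimensions.

**Theorem 5.3.** *If $m>d\ge2$, then*

$$d^{\,m/(4d)}\ \le\ F(m,d)\ \le\ d^{\,74m/d}.$$

**Proof** Put $s=\lfloor m/(2d)\rfloor$. If $s=0$, then $F\ge m-1\ge d$, which suffices. Otherwise $s\ge m/(4d)$ and $m-s(d-1)\ge s(d+1)$. The $s$th term of (6) is then at least

$$2^s\left(\frac{s(d+1)}{s+1}\right)^{s+1}\ge2^s\left(\frac d2\right)^{s+1}\ge d^s.$$

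For the upper bound, take a block of size $a\ge2$, so that $a\ge d$. Run the algorithm on a nearby accepted pair. The first round leaves a size below $2a/d$, so there are fewer than $2a/d$ rounds.

Count the distinct entries of $\alpha$ and those of $\beta$, and add the two counts. Each round lowers this total by at most one, and its final value is two. For the original block, the total is thus at most $2+2a/d\le4a/d$.

Now consider a union from Theorem 5.1. Its blocks of size at least two contribute at most $4m/d$ distinct entries altogether. Its blocks $P(y)$ have $0\le y\le m/d$, so they contribute at most $2(m/d+1)\le4m/d$. Hence $\alpha$ and $\beta$ each have at most $8m/d$ distinct parts.

A partition is determined by its set of nonzero parts together with the corresponding set for its conjugate, and these two sets have the same size. Each of the four sets describing $(\alpha,\beta)$ lies in $\{1,\dots,dm\}$. The number of possibilities for each set is at most

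$$\sum_{i\le 8m/d}\binom{dm}{i}\le d^{16m/d}\,(1+d^{-2})^{dm}\le d^{18m/d}.$$

There are fewer than $m\le d^{2m/d}$ choices of $k$, and the upper bound follows. ∎

In particular, along any family of dimensions with $m>d$, the list has length polynomial in $m$ exactly when $m/d$ is bounded. By contrast, (1) gives $c(\alpha,\alpha)>0$ for every $\alpha$. The list of all inequalities with nonzero coefficient therefore has at least $2^m-2$ members, however large $d$ may be.

## 6 Conclusion

The essential inequalities for a partial trace can be found in every dimension by subtracting and comparing eigenvalues. Majorization is the whole answer exactly when $m\le d$. Row and column moves are the whole answer exactly when $m\le d^2+d-2$, and four families of blocks suffice when $m<2d^3-4d$. Beyond that range, the blocks are specified by the algorithm of Section 4 rather than by a single table.

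The reduction relies on leaving the state of the message unconstrained. It would be interesting to know how much of it survives when the spectra of both partial traces are prescribed.
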